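# Kolmogorov conditioning, conditional probability, and nonstandard probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov's treatment of conditioning on events of measure 0 is compared with Popper spaces, lexicographic probability systems (LPS's), and nonstandard probability spaces (NPS's). The Borel–Kolmogorov paradox suggests that no way of conditioning on *events* can reproduce Kolmogorov's conditional distributions for all random variables at once. It is shown that, for every Borel probability $P$, a single NPS does reproduce them almost surely, provided that $P$ is first extended by declaring further sets null. If $P$ is atomless, no LPS can do this, although an LPS can be conglomerable for all random variables. If $P$ is atomless and no null sets may be added, then a suitable Popper space or NPS exists if and only if $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)=\mathrm{cov}(\mathcal{NA})$, where $\mathcal N$ and $\mathcal{NA}$ are the ideals of null and null-additive sets. Thus, whether primitive conditional probability can obey the law of total probability is independent of ZFC.

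## 1 Introduction

An agent who observes a continuously distributed quantity typically learns an event of probability 0. There are two traditions on how she should update.

In the first, she conditions on the event itself. This can be modeled by taking conditional probability as primitive (a *Popper space*), by using a sequence of measures (an *LPS* [Blume, Brandenburger, and Dekel 1991]), or by allowing infinitesimal probabilities (an *NPS*). These models are standard in game theory and formal epistemology, and Halpern [2010] works out how they are related to each other.

The second tradition is that of Kolmogorov [1933], and is used almost everywhere else. Here the agent conditions on a random variable $X$. Her posterior given $X=y$ is determined, for almost all $y$, by the *law of total probability*: the prior must be the average of the posteriors. The posterior is allowed to depend on $X$, and not just on the event $\{X=y\}$.

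Can the first tradition accommodate the second? That is, can an agent have one system of conditional beliefs that is right, in Kolmogorov's sense, whatever random variable she goes on to observe?

The Borel–Kolmogorov paradox is usually taken to show that she cannot. Choose a point uniformly on a sphere, fix a pair of poles, and observe the great circle through the poles on which the point lies. The conditional density on that circle is proportional to the cosine of the latitude. But the same circle passes through many other pairs of poles, and each gives a different answer. Kolmogorov concluded that conditioning on an isolated event of probability 0 is inadmissible, and the issue has been debated since [de Finetti 1972; Hájek 2003; Easwaran 2008; Meehan and Zhang 2021].

However, each pair of poles constrains only *almost all* of its circles. To get a contradiction from Fubini's theorem, one must assume that the posterior depends measurably on the circle. Nothing in the definition of a Popper space, LPS, or NPS requires this. I answer the question without that assumption. There are three natural ways of making it precise, and they have different answers.

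First, we can ask only for *conglomerability*: the prior expectation must lie between the infimum and the supremum of the posterior expectations. This can always be achieved, for all random variables at once, by a countably additive LPS (Theorem 3.1).

Second, we can ask for almost sure agreement with Kolmogorov, but allow the prior to be extended by declaring some nonmeasurable sets null. This can always be achieved by an NPS, and hence by a Popper space (Theorem 4.4). For an atomless prior, it can never be achieved by an LPS (Proposition 3.2).

Third, we can ask for the law of total probability with respect to the prior itself. The main result (Theorem 4.5) is that, for an atomless prior, this is possible exactly when
$$\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)=\mathrm{cov}(\mathcal{NA}).$$
This equation follows from the continuum hypothesis, and fails in many standard models of set theory. So the usual axioms do not decide whether the two traditions are compatible in this sense.

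Section 2 gives the definitions. Section 3 deals with LPS's, and Section 4 with Popper spaces, NPS's, and earlier work. Section 5 discusses some remaining issues. The longer proofs are in the appendix.

## 2 Conditioning on events and on random variables

Throughout, $W$ is an uncountable standard Borel space, $\mathcal B$ is its Borel $\sigma$-algebra, and $P$ is a countably additive probability on $\mathcal B$. I work in ZFC, and write $\mathfrak c$ for the cardinality of the continuum. A measure *charges* a set if it gives it positive measure.

### 2.1 Popper spaces, LPS's, and NPS's

A *Popper space* consists of a nonempty family $\mathcal F'\subseteq\mathcal B$ of conditioning events, closed under Borel supersets, together with a finitely additive probability $\mu(\cdot\mid U)$ on $\mathcal B$ for each $U\in\mathcal F'$, such that

- $\mu(U\mid U)=1$;
- $\mu(A\mid U)=\mu(A\mid V)\,\mu(V\mid U)$ if $A\subseteq V\subseteq U$ and $U,V\in\mathcal F'$;
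- $V\cap U\in\mathcal F'$ if $U\in\mathcal F'$ and $\mu(V\mid U)>0$.

It is *full* if $\mathcal F'$ contains all nonempty Borel sets.

An *LPS* is a well-ordered sequence of finitely additive probabilities on $\mathcal B$. It induces a Popper space: to condition on $U$, use the first measure that charges $U$. Every countably additive Popper space is induced by a countably additive LPS [Spohn 1986; Halpern 2010, Theorem 3.5].

An *NPS* is a finitely additive probability $\nu$ with values in a non-Archimedean ordered field extending $\mathbb R$. It is *regular* if it charges every nonempty event. It induces the Popper space $\mu(A\mid U)=\mathrm{st}(\nu(A\cap U)/\nu(U))$, where $\mathrm{st}$ denotes the standard part. Terms defined for Popper spaces apply to LPS's and NPS's through the spaces they induce.

### 2.2 Kolmogorov conditioning

A *random variable* is a Borel function $X:W\to\mathbb R$. Since every standard Borel space embeds in $\mathbb R$, I also use random variables with values in other such spaces. The sets $\{X=y\}$ are the *cells* of $X$, and $P_X$ is its distribution.

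A *regular conditional distribution* is a Borel family of countably additive probabilities $P_{X,y}$ such that
$$P(A\cap\{X\in B\})=\int_B P_{X,y}(A)\,dP_X(y)$$
for all Borel $A$ and $B$. It exists, it is unique up to a $P_X$-null set, and $P_{X,y}(X=y)=1$ for almost all $y$. Fix one for each $X$.

**Definition 2.1.** A Popper space

- *agrees with $P$ at $(X,w)$* if, for $y=X(w)$, the cell $\{X=y\}$ is in $\mathcal F'$ and $\mu(\cdot\mid X=y)=P_{X,y}$;
- is *conglomerable* if it is full and, for every $X$ and every bounded Borel $h$, the number $\int h\,dP$ lies between the infimum and the supremum of the expectations of $h$ given the nonempty cells of $X$;
- *satisfies the law of total probability* if, for every $X$ and every $A\in\mathcal B$, the function $y\mapsto\mu(A\mid X=y)$ is defined almost everywhere, is measurable for the completion of $P_X$, and has integral $P(A)$.

Applying the law to the sets $A\cap\{X\in B\}$ shows that, for each $X$ and $A$, we have $\mu(A\mid X=y)=P_{X,y}(A)$ for almost all $y$.

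**Definition 2.2.** A *null extension* of $P$ is a countably additive extension $Q$ of $P$ such that every $Q$-measurable set differs from a Borel set by a $Q$-null set.

### 2.3 Null sets

Let $\mathcal N$ be the ideal of null subsets of $2^\omega$ under the fair-coin measure. Three cardinals play a role.

- $\mathrm{add}(\mathcal N)$ is the least number of null sets whose union is not null.
- $\mathrm{cof}(\mathcal N)$ is the least size of a family of null sets that is *cofinal*, meaning that every null set is contained in one of its members.
- $\mathrm{cov}(\mathcal{NA})$ is the least number of null-additive sets that cover $2^\omega$. Here $Y$ is *null-additive* if $Y+N$ is null for every null $N$, where addition is coordinatewise mod 2.

The last two lie between $\mathrm{add}(\mathcal N)$ and $\mathfrak c$, and $\mathrm{add}(\mathcal N)$ is uncountable. All atomless probabilities on standard Borel spaces are Borel isomorphic [Kechris 1995, Theorem 17.41], so $\mathrm{add}(\mathcal N)$ and $\mathrm{cof}(\mathcal N)$ can be computed using any of them.

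Let $g(n)\ge1$ tend to infinity. A *slalom of width $g$* is a sequence of sets $S(n)$ with $|S(n)|\le g(n)$. It *captures* a sequence $a$ if $a(n)\in S(n)$ for all large $n$. I use the following results, which hold for every such $g$.

**Fact 2.3** [Bartoszyński 1984; Bartoszyński and Judah 1995, Section 2.3]. *Consider sequences over a countably infinite alphabet. Then $\mathrm{add}(\mathcal N)$ is the least size of a set of sequences that no single slalom of width $g$ captures, and $\mathrm{cof}(\mathcal N)$ is the least number of slaloms of width $g$ needed to capture all sequences.*

**Fact 2.4** [Shelah 1995, Theorem 13]. *A set $Y\subseteq2^\omega$ is null-additive iff, for every $h\in\omega^\omega$, there is a slalom of width $g$ that captures $(t{\restriction}h(n))_n$ for all $t\in Y$.*

Shelah states this with consecutive blocks in place of initial segments, and with width $n$. Concatenating blocks gives the form above with a width $g_0$ that does not depend on $h$. To pass from one width $g_0$ to another width $g$, reuse the $n$th set at finitely many indices $l$ with $g(l)\ge g_0(n)$.

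I also use Mycielski's [1967] theorem: if $P$ is atomless and $R\subseteq W^2$ is $P\times P$-null, then there is a set of size $\mathfrak c$ no two distinct points of which are $R$-related.

## 3 Relating Kolmogorov conditioning to LPS's

The weakest of the three requirements can be met without giving up countable additivity.

**Theorem 3.1.** *There is a full, countably additive LPS with first measure $P$ such that, for every $X$, the set of $w$ for which it agrees with $P$ at $(X,w)$ has outer measure 1. This LPS is conglomerable.*

**Proof.** Let $m_0=P$. This guarantees agreement on all cells of positive probability.

List as $(X_\alpha,C_\alpha)$, $0<\alpha<\mathfrak c$, the pairs $(X,C)$ such that $C\in\mathcal B$, $P(C)>0$, and every cell of $X$ that meets $C$ is null. (Repetitions are allowed; if there are no such pairs, skip this step.) At stage $\alpha$, consider the values $y$ such that $P_{X_\alpha,y}$ is concentrated on $\{X_\alpha=y\}$ and charges $C_\alpha$. They form a Borel set of positive $P_{X_\alpha}$-measure containing no atom, so there are $\mathfrak c$ of them. Each earlier $m_\beta$ charges only countably many cells of $X_\alpha$. So we can choose such a $y$ whose cell is charged by no earlier measure, and let $m_\alpha=P_{X_\alpha,y}$. The LPS then agrees with $P$ at $(X_\alpha,w)$ for some $w\in C_\alpha$.

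Finally, append all point masses, to make the LPS full. For each $X$, every Borel set of positive measure contains a point of agreement. In particular, this is true of the set of $w$ with $\int h\,dP_{X,X(w)}\ge\int h\,dP$, and of the set where the reverse inequality holds. Conglomerability follows. ∎

Almost sure agreement is another matter. The following argument is a variant of an example of Stalnaker's [Halpern 2010, Example 3.3].

**Proposition 3.2.** *If $P$ is atomless, there are random variables $X_0,X_1,\ldots$ such that no LPS agrees with $P$ at $(X_n,w)$ for all $n$, at even a single $w$. No LPS, and no countably additive Popper space, satisfies the law of total probability.*

**Proof.** We can take $P$ to be the fair-coin measure. Let $X_n$ erase the $n$th bit, and let $w^n$ be $w$ with that bit flipped. The cell of $w$ is $\{w,w^n\}$, and we take the conditional distribution to be uniform on it. Suppose that an LPS agrees with $P$ at $(X_n,w)$ for all $n$. Let $m$ be its first measure that charges any of the points $w,w^0,w^1,\ldots$. Then $m$ is the first to charge some $\{w,w^n\}$, so $m(\{w\})>0$. Hence it is the first to charge every $\{w,w^n\}$, and $m(\{w^n\})=m(\{w\})$ for all $n$. This is impossible.

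The law of total probability would give $\mu(\{v:v(n)=1\}\mid\{w,w^n\})=1/2$ for all $n$ and almost all $w$, which is the agreement just ruled out. ∎

## 4 Relating Kolmogorov conditioning to Popper spaces and NPS's

### 4.1 Cycles

An *assessment* is a pair $(E,m)$, where $E\in\mathcal B$ and $m$ is a countably additive probability with $m(E)=1$. A family of assessments is *balanced* if, for all members $(E_1,m_1),\ldots,(E_r,m_r)$, with repetitions allowed, and all Borel sets $A_j\subseteq E_j\cap E_{j+1}$,
$$\prod_{j=1}^r m_j(A_j)=\prod_{j=1}^r m_{j+1}(A_j).\tag{1}$$
Here and below, indices in a cycle are taken mod $r$. This is the condition of Császár [1955], and the next lemma is essentially known.

**Lemma 4.1.** *For every balanced family, there is a regular NPS $\nu$ on all subsets of $W$ such that $\mathrm{st}(\nu(A\mid E))=m(A)$ for all members $(E,m)$ and all $A\in\mathcal B$.*

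The link with Kolmogorov conditioning is the following observation. What matters is that only the *first* cell in the cycle has to avoid a null set.

**Lemma 4.2.** *Given $X_1,\ldots,X_r$, the following holds for $P_{X_1}$-almost all $y_1$. For all $y_2,\ldots,y_r$, equation (1) holds with $E_j=\{X_j=y_j\}$ and $m_j=P_{X_j,y_j}$, for all Borel $A_j\subseteq E_j\cap E_{j+1}$.*

**Corollary 4.3.** *For every family of at most $\mathrm{add}(\mathcal N)$ random variables, there is a regular NPS that, for each $X$ in the family, agrees with $P$ at $(X,w)$ for almost all $w$.*

**Proof.** List the family in order type at most $\mathrm{add}(\mathcal N)$. For $X_\alpha$, discard the values $y$ for which $P_{X_\alpha,y}$ is not concentrated on its cell. Also discard the exceptional values of Lemma 4.2 for all sequences that start with $X_\alpha$ and use no later variable. The discarded set is null. The remaining pairs $(\{X_\alpha=y\},P_{X_\alpha,y})$ are balanced, since any cycle can be rotated to start at its latest variable. Apply Lemma 4.1. ∎

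### 4.2 Adding null sets

There may be more than $\mathrm{add}(\mathcal N)$ random variables. Nevertheless, they can all be handled together, without any set-theoretic hypothesis.

**Theorem 4.4.** *For every $P$, there are a null extension $Q$ and a regular NPS $\nu$ on all subsets of $W$ such that, for every random variable $X$, $\nu$ agrees with $P$ at $(X,w)$ for $Q$-almost all $w$. In particular, for all $X$ and all $A\in\mathcal B$,*
$$P(A)=\int \mathrm{st}\big(\nu(A\mid X=X(w))\big)\,dQ(w).$$

The idea is to run the construction of Theorem 3.1 for countably many random variables at a time, using Lemma 4.2 to control their interaction. The details are in the appendix. By Proposition 3.2, an LPS cannot replace the NPS when $P$ is atomless.

### 4.3 Keeping the null sets fixed

I now turn to the main result.

**Theorem 4.5.** *If $P$ is atomless, the following are equivalent.*

*(a) Some Popper space satisfies the law of total probability.*

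*(b) There is a regular NPS on all subsets of $W$ that, for every $P$-measurable $X:W\to\mathbb R$, agrees with $P$ at $(X,w)$ for $P$-almost all $w$.*

*(c) $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)=\mathrm{cov}(\mathcal{NA})$.*

In (b), $P_{X,y}$ is computed from a Borel function that equals $X$ almost everywhere, and agreement means that $\mathrm{st}(\nu(A\mid X=y))=P_{X,y}(A)$ for all Borel $A$.

Clearly (b) implies (a). Here are the ideas behind the other implications; the proofs are in the appendix.

Suppose that (a) holds, and that a null set of points $x$ is added to the cells $\{y\}$ of the identity map. For almost all $y$, the added points must be infinitely less likely than $y$. I construct null sets whose points carry encrypted messages, and add each such point to the cell of the point that its message names. If two keys were "incomparable", there would be two points each of which names the other. Each would then be infinitely less likely than the other. So all keys are comparable, and this forces $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)$. A second use of the encryption, combined with measure-preserving maps, covers $2^\omega$ by few null-additive sets.

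Conversely, suppose that (c) holds. With a suitable coding of random variables, the failures of (1) form an $F_\sigma$ set. The exceptional sets for a whole null-additive family of codes then fit inside one null set. So the induction of Corollary 4.3 can process such a family in one step.

**Corollary 4.6.** *If ZFC is consistent, statement (a) is independent of it. It holds under the continuum hypothesis or Martin's axiom. It fails in the Cohen, random, and Sacks models.*

**Proof.** The first two hypotheses give $\mathrm{add}(\mathcal N)=\mathfrak c$. In the Cohen and random models, $\mathrm{add}(\mathcal N)<\mathrm{cof}(\mathcal N)$ [Bartoszyński and Judah 1995]. In the Sacks model, $\mathrm{cof}(\mathcal N)=\aleph_1$ and $\mathrm{cov}(\mathcal{NA})=\aleph_2$ (see [Cardona, Mejía, and Rivera-Madrid 2024, Section 1]). ∎

The Sacks model shows that the second equality in (c) cannot be dropped. The first equality has a meaning of its own. Say that a Popper space *preserves null sets* if, for every $X$ and every Borel null set $A$, we have $\mu(A\mid X=y)=0$ for almost all $y$. This says only that an agent who is sure that $A$ will not happen is sure that she will remain so.

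**Theorem 4.7.** *If $P$ is atomless, there is a Popper space that preserves null sets iff $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)$. In that case, it can be taken to be full, with $\mu(\cdot\mid W)=P$.*

### 4.4 Related work

Dubins [1975] shows that a disintegration along *one* partition extends to a full conditional probability. The difficulty here is that the cells of different partitions overlap, and can even coincide. Lemma 4.1 combines Császár's condition with an ultrapower representation of the kind used by Krauss [1968], Halpern [2010], and Brickhill and Horsten [2018].

Schervish, Seidenfeld, and Kadane [2017] show, under structural assumptions, that a countably additive probability that is not $\kappa$-additive has conditional probabilities that fail to be conglomerable in *some* partition. Their partitions are not required to come from Borel functions. Theorem 3.1 shows that such failures can be avoided for all partitions that do.

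The usual responses to the paradox give up one of the two requirements considered here. Easwaran [2008] and Gyenis, Hofer-Szabó, and Rédei [2017] let the posterior depend on the partition. Bungert and Wacker [2020] and Bottazzi and Eskew [2020] let geometry determine the posterior.

Evading the great-circle example by well-ordering the poles is in the spirit of Sierpiński's [1920] counterexample to Fubini's theorem for nonmeasurable functions; Friedman [1980] showed that, consistently, there are no such counterexamples. To my recollection, this way out is already considered by Easwaran, and I claim no novelty for it. I know of no earlier result that treats all random variables coherently or determines the exact hypothesis required.

The proof of Theorem 4.5 borrows three ideas. Slaloms are extracted from null sets as in [Bartoszyński 1984]. Messages are hidden in a set of positive measure in the spirit of Kučera [1985] and Gács [1986]. Unions of null sections of closed sets are treated in a way similar to [Pawlikowski 1997].

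## 5 Discussion

Halpern [2010] separates LPS's from Popper spaces and NPS's on infinite spaces, using examples on the natural numbers. The results here show that a gap already appears when we try to represent ordinary conditioning for a fair coin. They also show that the Borel–Kolmogorov paradox, by itself, does not rule out conditioning on events. I close with three comments.

- **Countable additivity.** In Theorems 4.4 and 4.5(b), the prior is countably additive, and so is almost every posterior for each $X$. By Proposition 3.2, if $P$ is atomless, some other conditional probabilities must be only finitely additive.
- **Choice.** The constructions use well-orderings and ultrafilters. They show what is consistent for an agent to believe, and do not single out a preferred system of beliefs.
- **Independence.** Game-theoretic applications often require an NPS that is a product measure. I do not know whether Theorem 4.4 can be strengthened so that $\nu$ is a product whenever $P$ is.

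## Appendix: Proofs

### A.1 Cycles

**Proof of Lemma 4.1.** Fix a finite set $J$ of assessments in the family. Write $i\to j$ if $m_i(E_j)>0$, and divide $J$ into strongly connected components.

An arrow $i\to j$ inside a component lies on a directed cycle. Applying (1) with $A_t=E_t\cap E_{t+1}$ shows that $j\to i$. It also shows that the product of the ratios $m_i(E_j)/m_j(E_i)$ around any closed walk is 1. So there are constants $c_i>0$ such that $c_im_i(E_j)=c_jm_j(E_i)$ whenever $i$ and $j$ are in the same component.

Now apply (1) with $r=2$, $A_1=A$, and $A_2=E_i\cap E_j$. This gives $c_im_i(A)=c_jm_j(A)$ for all Borel $A\subseteq E_i\cap E_j$. (If there is no arrow between $i$ and $j$, both sides are 0.) Thus, each component has a finite measure, concentrated on the union of its events, whose restriction to each of its events $E_i$ is $c_im_i$.

List these measures as $\sigma_1,\ldots,\sigma_q$, so that arrows between different components always point to the earlier one. If $j$ is in component $t$ and $s<t$, then $\sigma_s(E_j)=0$. Extend each $\sigma_s$ to a finitely additive measure on all subsets of $W$. Given a finite set $F\subseteq W$, let $\sigma_{q+1}$ be counting measure on $F$.

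Normalize $\sum_s\epsilon^s\sigma_s$ to be a probability, where $\epsilon>0$ is real. As $\epsilon\to0$, its conditional given $E_j$ tends to $m_j$, uniformly on Borel sets. So for each triple $(J,F,n)$, there is a finitely additive probability that charges every point of $F$ and whose conditional given $E_j$ is within $1/n$ of $m_j$ for all $j\in J$.

The triples form a directed set. Take the ultraproduct of these probabilities along an ultrafilter that contains all of its tails. ∎

**Proof of Lemma 4.2.** Let $\Lambda$ be the law of the following Markov chain. Draw $w_1$ from $P$, and for $j=2,\ldots,r$, draw $w_j$ from $P_{X_j,X_j(w_{j-1})}$. The law of $(w_{j-1},w_j)$ is $\int P_{X_j,y}\times P_{X_j,y}\,dP_{X_j}(y)$, which is symmetric. So $\Lambda$ can also be generated backwards, by drawing $w_r$ from $P$ and $w_{j-1}$ from $P_{X_j,X_j(w_j)}$.

Let $F_y$ be the law of the forward chain when $w_1$ is drawn from $P_{X_1,y}$. Let $G_y$ be the law of the backward chain when $w_r$ is drawn from $P_{X_1,y}$. These are conditional distributions of $\Lambda$ given $X_1(w_1)$ and given $X_1(w_r)$, respectively.

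Let $\Delta=\{X_1(w_1)=X_1(w_r)\}$. For all Borel $C\subseteq\Delta$ and $B$,
$$\int_BF_y(C)\,dP_{X_1}(y)=\Lambda(C\cap\{X_1(w_1)\in B\})=\int_BG_y(C)\,dP_{X_1}(y).$$
Since the Borel sets are countably generated, for almost all $y$ the measures $F_y$ and $G_y$ agree on all Borel subsets of $\Delta$.

Let $y_1$ be such a value. For any $y_2,\ldots,y_r$ and $A_j\subseteq E_j\cap E_{j+1}$, the set $A_1\times\cdots\times A_r$ lies in $\Delta$. Its $F_{y_1}$-measure is the left side of (1), and its $G_{y_1}$-measure is the right side. ∎

### A.2 Adding null sets

**Proof of Theorem 4.4.** Let $\mathcal X$ be a countable set of random variables. Call $w$ *typical for $\mathcal X$* if, for each $X\in\mathcal X$, the measure $P_{X,X(w)}$ is concentrated on the cell of $w$, and $X(w)$ avoids a fixed Borel exceptional set from Lemma 4.2 for each sequence from $\mathcal X$ that starts with $X$. The typical points form a Borel set of measure 1.

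List as $(\mathcal X_\alpha,C_\alpha)$, $\alpha<\mathfrak c$, all pairs consisting of such a countable set and a Borel set of positive measure. I choose points $w_\alpha\in C_\alpha$, typical for $\mathcal X_\alpha$, by induction. Let $\mathcal A_\alpha$ consist of the assessments
$$\big(\{X=X(w_\alpha)\},\,P_{X,X(w_\alpha)}\big)$$
for those $X\in\mathcal X_\alpha$ for which this cell is $P$-null. Let $\mathcal A_{-1}=\{(W,P)\}$. The requirement on $w_\alpha$ is that no measure in an earlier group charges an event in $\mathcal A_\alpha$.

To see that this can be met, let $C$ be the set of typical points in $C_\alpha$. If $C$ contains an atom of $P$, take that point; then $\mathcal A_\alpha$ is empty. Otherwise, say that two points are related if they lie in a common null cell of some $X\in\mathcal X_\alpha$. This relation is Borel and has null sections. By Mycielski's theorem, applied to $P(\cdot\mid C)$, there are $\mathfrak c$ pairwise unrelated points in $C$. The earlier measures charge fewer than $\mathfrak c$ null cells of members of $\mathcal X_\alpha$, and each such cell contains at most one of these points. So one of the points will do.

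The union of the groups is balanced. A cycle within one $\mathcal A_\alpha$ satisfies (1) by typicality, and a cycle within $\mathcal A_{-1}$ does so trivially. A cycle that meets two groups passes from an earlier group to a later one in each of its two directions, so both sides of (1) are 0.

Let $\nu$ be given by Lemma 4.1. It agrees with $P$ at $(X,w_\alpha)$ for all $X\in\mathcal X_\alpha$. For null cells this holds by construction, and for other cells it holds because $\mathrm{st}(\nu)=P$ on $\mathcal B$.

Let $G_{\mathcal X}=\{w_\alpha:\mathcal X\subseteq\mathcal X_\alpha\}$. This set meets every Borel set of positive measure. Let $\mathcal J$ consist of the subsets of the sets $N\cup(W\setminus G_{\mathcal X})$, where $N$ is Borel and null and $\mathcal X$ is countable. Since $G_{\bigcup_n\mathcal X_n}\subseteq\bigcap_nG_{\mathcal X_n}$, the family $\mathcal J$ is a $\sigma$-ideal. It contains no Borel set of positive measure. Hence setting $Q(A\triangle S)=P(A)$, for $A\in\mathcal B$ and $S\in\mathcal J$, defines a null extension. Each $G_{\{X\}}$ has $Q$-measure 1, as required. ∎

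### A.3 Necessity

**Proof of Theorem 4.5, (a) implies (c).** By the isomorphism theorem, we can choose any convenient atomless space. Let $W=\{0,1\}^I$, where $I$ consists of the triples $(n,s,i)$ such that $n\ge1$, $s$ is a finite binary string, and $i\in\{0,1\}$. Call $n$ the *level* of the coordinate $(n,s,i)$. Under $P$, the coordinates are independent, and a coordinate of level $n$ is 1 with probability $p_n=8^{-n}$. Fix an enumeration of $I$, and use it to identify $W$ with $2^\omega$. A *cylinder* is a set obtained by fixing finitely many coordinates.

Fix a Popper space as in (a). Write $x\prec y$ if $x\ne y$, $\{x,y\}\in\mathcal F'$, and $\mu(\{y\}\mid\{x,y\})=1$. This relation is asymmetric.

**Lemma A.1.**

*(i) If $Z$ is a Borel null set and $f:Z\to W$ is Borel, then there is a null set $N$ such that $x\prec f(x)$ whenever $x\in Z$ and $f(x)\notin N$.*

*(ii) If $T$ is a measure-preserving Borel involution, then $\{x:x\prec Tx\}$ is null.*

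**Proof.** For (i), let $X$ be $f$ on $Z$ and the identity elsewhere, so that $P_X=P$. There is a null set $N\supseteq Z$ such that $\mu(Z\mid X=y)=0$ for all $y\notin N$. Suppose that $x\in Z$ and $y=f(x)\notin N$. Then $\{x,y\}\subseteq\{X=y\}\subseteq Z\cup\{y\}$, so $\mu(\{y\}\mid X=y)=1$. The axioms for Popper spaces now give $\{x,y\}\in\mathcal F'$ and $\mu(\{y\}\mid\{x,y\})=1$.

For (ii), let $X(w)$ be the lexicographically smaller of $w$ and $Tw$. The conditional distribution is uniform on the cells of $X$. Applying the law to the set where $X(w)=w$ shows that, for almost all $x$, either $Tx=x$ or $\mu(\{x\}\mid\{x,Tx\})=1/2$. ∎

A *key* is a sequence $a=(a(n))_{n\ge1}$ of finite binary strings. The *$a$-positions* are the coordinates $(n,a(n),i)$. Let $Z_a$ be the set of points that are 1 at infinitely many $a$-positions. It is null, by the Borel–Cantelli lemma.

For $x\in Z_a$, list the $a$-positions at which $x$ is 1, in lexicographic order of $(n,i)$, and record their last components $i$. The resulting sequence $d_a(x)\in2^\omega$ is the *message* of $x$.

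Given an open set $O$ and a cylinder $U$, call $(n,s)$ *safe for $(O,U)$* if $n$ exceeds the levels of all coordinates fixed by $U$ and, for $i=0,1$,
$$P\big(O\mid U\cap\{w(n,s,i)=1\}\big)\le P(O\mid U)+p_n.$$
Let $g(n)=2n\cdot512^n$.

**Lemma A.2.** *For each open set $O$, there is a slalom $S_O$ of width $g$ with the following property. For every cylinder $U$ and all large $n$, every pair $(n,s)$ with $s\notin S_O(n)$ is safe for $(O,U)$.*

**Proof.** Fix $U$, a level $n$ above those of $U$, and $i$. As $s$ varies, the functions $(w(n,s,i)-p_n)/\sqrt{p_n(1-p_n)}$ are orthonormal under $P(\cdot\mid U)$. If the displayed inequality fails for $s$, then the corresponding function has inner product greater than $p_n^{3/2}$ with the indicator of $O$. By Bessel's inequality, this happens for at most $p_n^{-3}=512^n$ strings $s$.

Enumerate the cylinders. Let $S_O(n)$ consist of the strings that fail the inequality, for $i=0$ or $i=1$, for one of the first $n$ cylinders whose levels are below $n$. ∎

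**Lemma A.3.** *Let $a$ be a key, and let $O$ and $O'$ be open sets of measure at most $1/7$. Suppose that, for every cylinder $U$, there are infinitely many $n$ such that $(n,a(n))$ is safe for both $(O,U)$ and $(O',U)$. Then there is a procedure that, in each round $l=0,1,\ldots$, announces a bit $x(l)$ and then receives an arbitrary bit $t(l)$, and guarantees that*
$$x\in Z_a,\qquad d_a(x)=t,\qquad x\notin O\cup O'.$$

**Proof.** The procedure maintains a cylinder $U$, initially $W$. Let $\delta(U)=P(O\mid U)+P(O'\mid U)$.

In round $l$, it first fixes the $l$th coordinate, if that has not been fixed already. If this coordinate is an $a$-position of level $n$, it is set to 0, which multiplies $\delta$ by at most $(1-p_n)^{-1}$. Otherwise it is given a value that does not increase $\delta$. This is possible because $\delta(U)$ is an average of the two resulting values.

The procedure announces $x(l)$ and receives $t(l)$. It then picks $n$ such that $(n,a(n))$ is safe for both $(O,U)$ and $(O',U)$, and sets the coordinate $(n,a(n),t(l))$ to 1. This increases $\delta$ by at most $2p_n$.

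The levels picked are strictly increasing, and no other $a$-position is set to 1. So $x\in Z_a$ and $d_a(x)=t$. There are two $a$-positions at each level, and $\sum_np_n=1/7$. So at all times
$$\delta(U)\le\Big(\frac27+\frac27\Big)\prod_n(1-p_n)^{-2}\le\frac47\cdot\frac75<1.$$
If $x$ were in the open set $O\cup O'$, then some $U$ would be contained in $O$ or in $O'$, giving $\delta(U)\ge1$. ∎

*Step 1: $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)$.* For each key $a$, apply Lemma A.1(i) to $d_a:Z_a\to W$. Cover the resulting null set by an open set $O_a$ of measure at most $1/7$, and write $S_a$ for $S_{O_a}$. I claim that, for all keys $a$ and $b$, either $S_a$ captures $b$ or $S_b$ captures $a$.

Suppose not. By Lemma A.2, Lemma A.3 applies to the key $a$ with $O=O'=O_b$, and to the key $b$ with $O=O'=O_a$. Run the two procedures together, giving each the bit that the other has just announced. They produce $x\in Z_a\setminus O_b$ and $y\in Z_b\setminus O_a$ with $d_a(x)=y$ and $d_b(y)=x$. Then $x\prec y$ and $y\prec x$, a contradiction.

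By Fact 2.3, there is a set $A$ of $\mathrm{add}(\mathcal N)$ keys that no single slalom of width $g$ captures. For every key $b$, some $a\in A$ is not captured by $S_b$, and so $S_a$ captures $b$. Thus the slaloms $S_a$, $a\in A$, capture all keys. By Fact 2.3 again, $\mathrm{cof}(\mathcal N)\le\mathrm{add}(\mathcal N)$.

*Step 2: $\mathrm{cov}(\mathcal{NA})\le\mathrm{cof}(\mathcal N)$.* For $b\in2^\omega$ and a string $s$, let $s+b$ be the sum mod 2 of $s$ and $b{\restriction}|s|$. Define
$$(T_bw)(n,s,i)=w(n,s+b,i).$$
This is a measure-preserving involution that maps cylinders to cylinders. Given a null set $N$, let $Y_N$ be the set of $b$ such that $\{x:x\prec T_bx\}\subseteq N$. By Lemma A.1(ii), the sets $Y_N$ cover $2^\omega$ as $N$ ranges over a cofinal family. So it suffices to show that each $Y_N$ is null-additive.

Let $O\supseteq N$ be open, of measure at most $1/7$. Given $h\in\omega^\omega$, choose a key $a$ with $|a(n)|\ge h(n)$ and $a(n)\notin S_O(n)$ for all $n$. Apply Lemma A.1(i) to the Borel map
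$$f(x)=T_{d_a(x)}x\qquad(x\in Z_a),$$
and cover the resulting null set by an open set $O''$ of measure at most $1/7$. I claim that $S_{O''}$ captures $(a(n)+b)_n$ for every $b\in Y_N$.

Suppose that this fails for some $b\in Y_N$. Note that $(n,a(n))$ is safe for $(T_bO'',U)$ iff $(n,a(n)+b)$ is safe for $(O'',T_bU)$. So, by Lemma A.2, Lemma A.3 applies to $a$, $O$, and $O'=T_bO''$. Giving the procedure the bits of $b$, we get $x\in Z_a$ with $d_a(x)=b$, $x\notin O$, and $f(x)=T_bx\notin O''$. Hence $x\prec T_bx$ although $x\notin N$. This contradicts $b\in Y_N$.

The string $b{\restriction}h(n)$ can be recovered from $a(n)+b$. So a single slalom of width $g$ captures $(b{\restriction}h(n))_n$ for all $b\in Y_N$. By Fact 2.4, $Y_N$ is null-additive.

Since $\mathrm{add}(\mathcal N)\le\mathrm{cov}(\mathcal{NA})$, Steps 1 and 2 give (c). ∎

### A.4 Sufficiency

**Proof of Theorem 4.5, (c) implies (b).** Let $\kappa$ be the common value in (c). We can take $W=2^\omega$, with the fair-coin measure. Let $M$ be the compact metrizable space of probability measures on $W$, with the weak topology.

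*Step 1: Coding random variables.* A *code* is an increasing sequence $a=(K_{a,l})_{l\ge1}$ of compact subsets of $W\times M$ with the following two properties.

1. Each $K_{a,l}$ is the graph of a function whose domain has measure at least $1-2^{-l}$. Write $k_a:D_a\to M$ for the union of these functions.
2. For all continuous $f:M\to\mathbb R$ and all clopen $C$,
$$\int f(k_a(w))\,\big(1_C(w)-k_a(w)(C)\big)\,dP(w)=0.$$

Extend $k_a$ by a constant outside $D_a$, and view it as a random variable. Property 2 says that its conditional distribution given $k_a=m$ can be taken to be $m$.

Give the set $\mathcal Z$ of codes the product of the Vietoris topologies. Then $\mathcal Z$ is Polish. Indeed, being a graph is a $G_\delta$ condition, and being increasing and satisfying the measure bounds are closed conditions. Suppose that $a^i\to a$ among the sequences that satisfy property 1. By compactness, the distance between $k_{a^i}$ and $k_a$ tends to 0 uniformly on the common domain of their $l$th graphs, which has measure at least $1-2^{1-l}$. So $k_{a^i}\to k_a$ in probability, and property 2 is a relatively closed condition.

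Define
$$E_a(m)=\{w\in D_a:k_a(w)=m\},\qquad \hat E_a(m)=E_a(m)\cup(W\setminus D_a).$$
For each $a$ and almost all $w$, the measure $m=k_a(w)$ satisfies $m(E_a(m))=1$.

Every $P$-measurable $X$ has a code. To see this, take a Borel set of measure 1 on which $X$ equals a Borel function $X'$ and $P_{X',X'(w)}$ is concentrated on $\{X'=X'(w)\}$. Apply Lusin's theorem to $w\mapsto P_{X',X'(w)}$ inside this set. For the resulting code $a$, two points of $D_a$ have the same value of $k_a$ iff they have the same value of $X$. So, for $w\in D_a$ and $m=k_a(w)$,
$$E_a(m)\subseteq\{X=X(w)\}\subseteq\hat E_a(m).\tag{2}$$

*Step 2: A chain of small sets of codes.*

**Lemma A.4.** *$\mathcal Z$ is the union of an increasing chain $(B_\alpha)_{\alpha<\kappa}$ such that, for each $\alpha$:*

*(i) $\bigcup_{a\in B_\alpha}(W\setminus D_a)$ is null;*

*(ii) if $H^n\subseteq\mathcal Z^r\times W$, $n\ge1$, are closed sets whose sections satisfy $P(H^n_z)<4^{-n}$ for all $z\in\mathcal Z^r$, then $\bigcup_{z\in B_\alpha^r}\limsup_nH^n_z$ is null.*

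**Proof.** A Polish space is a continuous image of $\omega^\omega$, and so is a union of at most $\mathfrak d$ compact sets, where $\mathfrak d\le\mathrm{cof}(\mathcal N)$ is the dominating number. Each nonempty one is a continuous image of $2^\omega$, which is covered by $\kappa$ null-additive sets. So
$$\mathcal Z=\bigcup_{\beta<\kappa}\pi_\beta(Y_\beta),$$
where each $\pi_\beta:2^\omega\to\mathcal Z$ is continuous and each $Y_\beta$ is null-additive. Let $(N_\beta)_{\beta<\kappa}$ be a cofinal family of null sets. Let $B_\alpha$ consist of the codes $a\in\bigcup_{\beta<\alpha}\pi_\beta(Y_\beta)$ such that $W\setminus D_a\subseteq N_\beta$ for some $\beta<\alpha$. These sets form an increasing chain with union $\mathcal Z$, and (i) holds because $\kappa=\mathrm{add}(\mathcal N)$.

For the same reason, in (ii) it suffices to consider the union over $z\in\pi(Y_{\beta_1}\times\cdots\times Y_{\beta_r})$, where $\pi=\pi_{\beta_1}\times\cdots\times\pi_{\beta_r}$. Since $H^n$ is closed and $W$ is compact, an open set that contains $H^n_{\pi(t)}$ also contains $H^n_{\pi(t')}$ for all $t'$ near $t$. By compactness of $(2^\omega)^r$, there is a length $h(n)$ with the following property. For each $r$-tuple $s$ of strings of length $h(n)$, there is an open set $O_{n,s}$ of measure less than $4^{-n}$ that contains $H^n_{\pi(t)}$ for all $t$ extending $s$.

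Apply Fact 2.4, with width $n$, to each $Y_{\beta_j}$, obtaining slaloms $S_j$. The union in question is contained in
$$\limsup_n\ \bigcup\{O_{n,s}:s\in S_1(n)\times\cdots\times S_r(n)\}.$$
This is null, because $\sum_nn^r4^{-n}<\infty$. ∎

*Step 3: Few points start unbalanced cycles.* For $z=(a_1,\ldots,a_r)\in\mathcal Z^r$, let $\mathrm{Bad}(z)$ be the set of $w\in D_{a_1}$ with the following property. Taking $m_1=k_{a_1}(w)$, there are $m_2,\ldots,m_r\in M$ and Borel sets $A_j\subseteq E_{a_j}(m_j)\cap E_{a_{j+1}}(m_{j+1})$ for which (1) fails. By Lemma 4.2, $\mathrm{Bad}(z)$ is null. I claim that $\{(z,w):w\in\mathrm{Bad}(z)\}$ is an $F_\sigma$ set.

Write $K[m]=\{w:(w,m)\in K\}$. Each side of (1) is the value of a product measure at $A_1\times\cdots\times A_r$. So if (1) fails at all, it fails for sets of the form
$$A_j=C_j\cap K_{a_j,l}[m_j]\cap K_{a_{j+1},l}[m_{j+1}],$$
for some $l$ and some clopen sets $C_1,\ldots,C_r$.

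Fix $l$ and the $C_j$. The compact set $A_j$ has closed graph as a function of $(z,m_1,\ldots,m_r)$. Hence, at all nearby parameters, it stays inside any given clopen neighborhood. The measure of a clopen set is a continuous function on $M$. It follows that the two sides $u$ and $v$ of (1) are upper semicontinuous functions of $(z,m_1,\ldots,m_r)$.

The set $\{u\ne v\}$ is the union, over rationals $q$, of the sets $\{u<q\le v\}$ and $\{v<q\le u\}$. So it is $F_\sigma$. Now impose the closed condition $(w,m_1)\in K_{a_1,l'}$, project along the compact space $M^r$, and take the countable union over $l$, $l'$, and the $C_j$. This proves the claim.

Each closed piece $H$ of this $F_\sigma$ set has null sections. Applying Lemma A.4(ii) with $H^n=H$ shows that $\bigcup_{z\in B_\alpha^r}\mathrm{Bad}(z)$ is null.

*Step 4: Few points charge a given null set.* Let $N$ be a Borel null set. I claim that
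$$N^*=\{w:\ w\in D_a\text{ and }k_a(w)(N)>0\text{ for some }a\in B_\alpha\}$$
is null.

Choose clopen sets $C_n$ with $P(C_n)<8^{-n}$ and $N\subseteq\limsup_nC_n$. (Cover each point of $N$ infinitely often by a sequence of cylinders of finite total measure, and cut a tail of this sequence into finite blocks.) Let
$$H^n=\{(a,w):\ (w,m)\in K_{a,n}\text{ and }m(C_n)\ge2^{-n}\text{ for some }m\in M\}.$$
This set is closed. Since $\int k_a(w)(C_n)\,dP(w)=P(C_n)$, Markov's inequality gives $P(H^n_a)<4^{-n}$. If $w\in D_a\setminus\limsup_nH^n_a$, then $k_a(w)(C_n)<2^{-n}$ for all large $n$, so $k_a(w)(N)=0$. The claim now follows from Lemma A.4(ii).

Start with a Borel null set that contains $W\setminus D_a$ for all $a\in B_\alpha$ and $\mathrm{Bad}(z)$ for all finite sequences $z$ from $B_\alpha$. Enlarge it $\omega$ times, each time passing from $N$ to a Borel null set containing $N\cup N^*$. The union is a Borel null set $L_\alpha$ such that
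$$\text{if }a\in B_\alpha\text{ and }w\notin L_\alpha,\text{ then }w\in D_a\text{ and }k_a(w)(L_\alpha)=0.\tag{3}$$

*Step 5: A balanced family.* Let $\alpha(a)$ be the least $\alpha$ such that $a\in B_\alpha$. Consider all assessments $(\hat E_a(m),m)$ such that $m=k_a(w)$ for some $w\notin L_{\alpha(a)}$ and $m(E_a(m))=1$.

Take a cycle $(\hat E_{a_j}(m_j),m_j)$ of these, together with sets $A_j$. Rotate it so that $\alpha=\alpha(a_1)$ is maximal. Then every $a_j$ is in $B_\alpha$, and $m_1=k_{a_1}(w_1)$ for some $w_1\notin L_\alpha$. By (3), $m_1(L_\alpha)=0$.

If both sides of (1) are 0, there is nothing to prove. Suppose that the left side is positive. If $m_j(L_\alpha)=0$, then $A_j$ contains a point $w\notin L_\alpha$. This point lies in $D_{a_{j+1}}$ and in $\hat E_{a_{j+1}}(m_{j+1})$, so $m_{j+1}=k_{a_{j+1}}(w)$. By (3), $m_{j+1}(L_\alpha)=0$. By induction, $m_j(L_\alpha)=0$ for all $j$. If the right side is positive, the same conclusion follows by going around the cycle in the other direction.

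So we can replace each $A_j$ by $A_j\setminus L_\alpha$ without changing either side of (1). The new sets are contained in $E_{a_j}(m_j)\cap E_{a_{j+1}}(m_{j+1})$. Since $w_1\notin\mathrm{Bad}(a_1,\ldots,a_r)$, equation (1) holds.

The family is therefore balanced. Let $\nu$ be given by Lemma 4.1, and let $X$ be $P$-measurable, with code $a$. For almost all $w$, the measure $m=k_a(w)=P_{X,X(w)}$ gives an assessment $(\hat E_a(m),m)$ in the family, and
$$\mathrm{st}\big(\nu(E_a(m)\mid\hat E_a(m))\big)=1.$$
By (2), conditioning $\nu$ on $\{X=X(w)\}$ and conditioning it on $\hat E_a(m)$ give the same standard parts. So $\nu$ agrees with $P$ at $(X,w)$. ∎

### A.5 Preserving null sets

**Proof of Theorem 4.7.** Lemma A.1(i) uses only preservation of null sets, and Step 1 of Section A.3 uses no other property of the Popper space. So the condition is necessary.

Conversely, if $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)$, there is an increasing cofinal chain $(N_\alpha)$ of Borel null sets. Let $\rho(w)$ be the least $\alpha$ such that $w\in N_\alpha$. Consider the assessment $(W,P)$ together with all assessments $(N_\alpha\cup\{w\},\delta_w)$, where $w\notin N_\alpha$ and $\delta_w$ is the point mass at $w$.

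Among the events of these assessments, $P$ charges only $W$. If $\delta_w$ charges the event of $(N_\alpha\cup\{w'\},\delta_{w'})$, then either $w=w'$ or $\rho(w)<\rho(w')$. So, in a cycle for which one side of (1) is nonzero, all the measures are the same, and (1) holds.

Let $\nu$ be given by Lemma 4.1. If $A\subseteq N_\alpha$ and $w\notin N_\alpha$, then $\nu(A)/\nu(\{w\})$ has standard part 0. Hence $\mathrm{st}(\nu(A\mid X=X(w)))=0$ for every $X$. The Popper space induced by $\nu$ has the required properties. ∎

## References

Bartoszyński, T. (1984). Additivity of measure implies additivity of category. *Transactions of the AMS* 281.

Bartoszyński, T. and H. Judah (1995). *Set Theory: On the Structure of the Real Line*. A K Peters.

Blume, L., A. Brandenburger, and E. Dekel (1991). Lexicographic probabilities and choice under uncertainty. *Econometrica* 59.

Bottazzi, E. and M. Eskew (2020). Integration with filters. arXiv:2004.09103.

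Brickhill, H. and L. Horsten (2018). Triangulating non-Archimedean probability. *Review of Symbolic Logic* 11.

Bungert, L. and P. Wacker (2020). The lion in the attic: a resolution of the Borel–Kolmogorov paradox. arXiv:2009.04778.

Cardona, M. A., D. A. Mejía, and I. E. Rivera-Madrid (2024). Uniformity numbers of the null-additive and meager-additive ideals. arXiv:2401.15364.

Császár, Á. (1955). Sur la structure des espaces de probabilité conditionnelle. *Acta Mathematica Academiae Scientiarum Hungaricae* 6.

de Finetti, B. (1972). *Probability, Induction and Statistics*. Wiley.

Dubins, L. E. (1975). Finitely additive conditional probabilities, conglomerability and disintegrations. *Annals of Probability* 3.

Easwaran, K. (2008). *The Foundations of Conditional Probability*. Ph.D. thesis, University of California, Berkeley.

Friedman, H. (1980). A consistent Fubini–Tonelli theorem for nonmeasurable functions. *Illinois Journal of Mathematics* 24.

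Gács, P. (1986). Every sequence is reducible to a random one. *Information and Control* 70.

Gyenis, Z., G. Hofer-Szabó, and M. Rédei (2017). Conditioning using conditional expectations: the Borel–Kolmogorov paradox. *Synthese* 194.

Hájek, A. (2003). What conditional probability could not be. *Synthese* 137.

Halpern, J. Y. (2010). Lexicographic probability, conditional probability, and nonstandard probability. *Games and Economic Behavior* 68. arXiv:cs/0306106.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Kolmogorov, A. N. (1933). *Grundbegriffe der Wahrscheinlichkeitsrechnung*. Springer.

Krauss, P. H. (1968). Representation of conditional probability measures on Boolean algebras. *Acta Mathematica Academiae Scientiarum Hungaricae* 19.

Kučera, A. (1985). Measure, $\Pi^0_1$-classes and complete extensions of PA. In *Recursion Theory Week*, Lecture Notes in Mathematics 1141.

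Meehan, A. and S. Zhang (2021). The Borel–Kolmogorov paradox is your paradox too: a puzzle for conditional physical probability. *Philosophy of Science* 88.

Mycielski, J. (1967). Algebraic independence and measure. *Fundamenta Mathematicae* 61.

Pawlikowski, J. (1997). Property C″, strong measure zero sets and subsets of the plane. *Fundamenta Mathematicae* 153.

Schervish, M. J., T. Seidenfeld, and J. B. Kadane (2017). Nonconglomerability for countably additive measures that are not $\kappa$-additive. *Review of Symbolic Logic* 10.

Shelah, S. (1995). Every null-additive set is meager-additive. *Israel Journal of Mathematics* 89.

Sierpiński, W. (1920). Sur les rapports entre l'existence des intégrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et $\int_0^1dx\int_0^1f(x,y)dy$. *Fundamenta Mathematicae* 1.

Spohn, W. (1986). The representation of Popper measures. *Topoi* 5.
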